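\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\cM{{\cal M}}
\def\oM{{\overline{\cal M}}}
\def\cY{{\cal Y}}
\def\oY{{\overline{\cal Y}}}
\def\cO{{\cal O}}
\def\oD{{\overline D}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
}

\title{Recovering Witten's top Chern class from genus~0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shadrin and Zvonkine proved that the factorization rules and the
genus~0 numbers determine all intersection numbers of Witten's
$r$-spin class with powers of the $\psi$-classes.

We give a short proof, which shows that the class itself is
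determined. It uses neither tautological relations in positive genus
nor the classification of semisimple field theories. The idea is to
split a marked point with label~$a$ into $a$ points with label~1.
After that the degree of Witten's class is so small that the
classical bound on the cohomological dimension of $\cM_{g,1}$ applies.

We also give a short derivation of the Shadrin--Zvonkine formula for
the integral of Witten's class over a double ramification cycle in
genus~1.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

\subsection{Background and aims}
\label{Ssec:Aims}

In the early 1990s E.~Witten~\cite{Witten} proposed to use $r$th roots
of the canonical bundle to define a cohomology class $c_W$ on the
moduli space of stable curves. He conjectured that its intersection
numbers with the $\psi$-classes are governed by the $r$-KdV hierarchy.
The proof of the conjecture by Faber, Shadrin, and
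Zvonkine~\cite{FSZ} relies on the main theorem of Shadrin and
Zvonkine~\cite{ShaZvo}: these numbers can all be recovered from the
integrals of $c_W$ in genus~0 and from the way $c_W$ factorizes on the
boundary. We know of three proofs of this theorem.

The original one~\cite{ShaZvo} removes the $\psi$-classes one at a
time by degenerating admissible coverings. It ends with integrals over
double ramification cycles in genus~1, which need a separate
computation.

The second one (see~\cite{FSZ} and the survey~\cite{LeeVak}) combines
a dimension count with the fact that every monomial of degree at
least~$g$ in the $\psi$- and $\kappa$-classes, $g \geq 1$, is a
push-forward of tautological classes from the boundary. All the work
lies in this fact, which is Faber and Pandharipande's
refinement~\cite{FabPan} of a theorem of Ionel~\cite{Ionel}. It is
proved by virtual localization on spaces of relative stable maps, or
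else from the double ramification relations~\cite{CGJZ}.

The third one, due to Pandharipande, Pixton, and
Zvonkine~\cite[Theorem~3]{PPZ1}, determines the class $c_W$ and not
only its integrals. It shifts $c_W$ to a semisimple cohomological
field theory and applies Teleman's classification~\cite{Teleman},
which in turn rests on Harer stability and on the Madsen--Weiss
theorem.

In this note we reach the stronger conclusion by a direct induction.

\begin{theorem} \label{Thm:main}
Witten's class is the only factorizing family
{\rm (}Definition~{\rm \ref{Def:family})} with the given genus~$0$
numbers $\int_{\oM_{0,n}} c_W(a_1, \dots, a_n)$. In particular, these
numbers and the factorization rules determine all the integrals
$$
\int_{\oM_{g,n}} c_W(a_1, \dots, a_n) \,
\psi_1^{d_1} \dots \psi_n^{d_n}.
$$
\end{theorem}

Our starting point is a method of Arbarello and
Cornalba~\cite{ArbCor}. From Harer's bound on the cohomological
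dimension of moduli spaces and Deligne's theory of weights they deduce
that a class of real degree less than $2g-2+n$ on $\oM_{g,n}$, with
$g,n \geq 1$, is determined by its pull-backs to the boundary
divisors. In general the degree of $c_W(a_1, \dots, a_n)$ is too large
for that. But it is always small enough if $a_2, \dots, a_n \leq 1$,
and every Witten class is obtained from one of these by letting marked
points collide. As it stands this reasoning is circular, since the
collisions happen on the boundary. We break the circle by working in a
moduli space where they happen in the interior.

Apart from the results of Harer and Deligne, we need only the
existence of this moduli space, due to Hassett, and Keel's theorem in
genus~0. These four general facts are stated in
Section~\ref{Sec:Prelim}. The proof itself is
Section~\ref{Sec:proof}.

Splitting a label is a familiar device in genus~0. It underlies the
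first reconstruction theorem of Kontsevich and Manin~\cite{KonMan},
and it is applied to Witten's class in~\cite[Section~1]{PPZ2}.
Colliding marked points appear in $r$-spin theory, for another
purpose, in wall-crossing formulas~\cite{Zhou}. What we add is the
combination of these devices with the method of~\cite{ArbCor}.

\subsection{Definitions and conventions}
\label{Ssec:Definitions}

\subsubsection{Moduli spaces.}
We write $\cM_{g,n} \subset \oM_{g,n}$ for the spaces of smooth and of
stable curves of genus~$g$ with marked points $x_1, \dots, x_n$,
$n \geq 1$, and $\psi_i$ for the first Chern class of the cotangent
line at~$x_i$. All moduli spaces are complex orbifolds and cohomology
has rational coefficients. Push-forwards are defined by Poincar\'e
duality.

\subsubsection{Factorizing families.}
Fix an integer $r \geq 2$. A {\em label} is an element of
$\{0, \dots, r-2\}$. We leave out the value $r-1$, for which Witten's
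class vanishes; this vanishing is also an axiom in~\cite{ShaZvo}. For
a list of labels $a = (a_1, \dots, a_n)$ and a set of indices~$I$ we
denote by $a_I$ the corresponding sublist.

\begin{definition} \label{Def:family}
A {\em factorizing family} is a collection of classes
$c_g(a) \in H^*(\oM_{g,n})$, one for every genus~$g$ and list of
labels $a = (a_1, \dots, a_n)$ with $2g-2+n>0$, compatible with
renumbering the marked points and satisfying the following conditions.

(i) The class $c_g(a)$ has complex degree
\begin{equation} \label{Eq:degree}
e = \frac{(r-2)(g-1) + \sum a_i}{r}.
\end{equation}
It vanishes unless $e$ is a nonnegative integer.

(ii) For $g'+g''=g$ and $I \sqcup J = \{1, \dots, n\}$, its pull-back
under the gluing map
$\oM_{g',|I|+1} \times \oM_{g'',|J|+1} \rightarrow \oM_{g,n}$ is
$$
\sum_{a'+a''=r-2} c_{g'}(a_I, a') \times c_{g''}(a_J, a'').
$$

(iii) Its pull-back under the gluing map
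$\oM_{g-1,n+2} \rightarrow \oM_{g,n}$ is\footnote{In~\cite{ShaZvo}
this rule carries a factor $1/2$, which accounts for the degree of the
gluing map.}
$$
\sum_{a'+a''=r-2} c_{g-1}(a, a', a'').
$$
The {\em genus~$0$ numbers} of the family are
$\langle a_1, \dots, a_n \rangle = \int_{\oM_{0,n}} c_0(a)$.
\end{definition}

We say that a class {\em vanishes on a boundary divisor} if its
pull-back under the corresponding gluing map is zero.

\subsubsection{Witten's class.}
We will not need the construction of $c_W$, for which
see~\cite{PolVai}. The classes $c_W$ form a factorizing
family~\cite{Polishchuk}, and
\begin{equation} \label{Eq:threepoint}
\langle a_1, a_2, a_3 \rangle = 1
\qquad \mbox{if} \quad a_1+a_2+a_3 = r-2.
\end{equation}
Nothing else about them enters the proof of Theorem~\ref{Thm:main}.

\subsubsection{Double ramification cycles.}
Let $k_1, \dots, k_n$ be integers, not all zero, with $\sum k_i = 0$.
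Denote by $\oD(k_1, \dots, k_n) \subset \oM_{1,n}$ the closure of the
locus of smooth curves on which the divisor $\sum k_i x_i$ is
principal. Our proof of Theorem~\ref{Thm:main} bypasses these cycles.
For completeness, in Section~\ref{Sec:formula} we also derive the
other theorem of~\cite{ShaZvo} from the known genus~0 numbers.

\begin{theorem} \label{Thm:formula}
Suppose that $\sum a_i = (n-1)r$, so that $c_W$ has degree $n-1$ in
genus~$1$. Then
$$
\int_{\oD(k_1, \dots, k_n)} c_W(a_1, \dots, a_n) =
\left( \frac12 \sum_{i=1}^n k_i^2 - 1 \right)
\frac{(n-1)!}{24 \, r^{n-1}} \prod_{i=1}^n (r-1-a_i).
$$
\end{theorem}

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Classes that vanish on boundary divisors}

The following lemma is the weight argument of~\cite{ArbCor}.

\begin{lemma} \label{Lem:support}
Let $Z \subset \oM_{g,n}$ be a union of boundary divisors. If a
class~$\gamma$ vanishes on each of them, and a class~$\alpha$
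restricts to zero on $\oM_{g,n} \setminus Z$, then
$\gamma \alpha = 0$.
\end{lemma}

\paragraph{Proof.}
We may pass to coarse moduli spaces. Resolving the singularities of
the sources of the gluing maps, we get a smooth proper
variety~$\widetilde Z$ that surjects onto~$Z$. By a theorem of
Deligne~\cite[8.2.5]{Deligne}, the kernel of
$H^k(Z) \rightarrow H^k(\widetilde Z)$ is the part of weight less
than~$k$. The image of $H^k(\oM_{g,n})$ in $H^k(Z)$ is pure of
weight~$k$, so it meets this kernel trivially. Hence $\gamma|_Z = 0$,
which means that $\gamma$ comes from a class with compact support on
$\oM_{g,n} \setminus Z$. The product of that class with~$\alpha$ is
zero. \qed

\subsection{Curves with colliding points}
\label{Ssec:Hassett}

Let $g \geq 1$. For $S \subset \{1, \dots, n\}$, $|S| \geq 2$, let
$B_S \subset \oM_{g,n}$ be the divisor of curves with a node that cuts
off a genus~0 subcurve carrying exactly the points $x_i$, $i \in S$.
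Its gluing map is
$$
\xi_S : \oM_{g,n-|S|+1} \times \oM_{0,|S|+1} \rightarrow \oM_{g,n}.
$$
If $1 \notin S$, we call $B_S$ a {\em light divisor} and the subcurve
a {\em light tail}. All other boundary divisors, of any type, are
called {\em heavy}.

Let $\oY_n$ be the moduli space of connected nodal curves~$C$ of
genus~$g$ with smooth points $x_1, \dots, x_n$ such that
$x_i \neq x_1$ for $i \geq 2$ and
$K_C + x_1 + \varepsilon (x_2 + \dots + x_n)$ is ample for small
$\varepsilon > 0$. The points $x_2, \dots, x_n$ may coincide with each
other. This is Hassett's space with weights
$(1, \varepsilon, \dots, \varepsilon)$. By~\cite[Theorem~2.1 and
Section~4]{Hassett} it is a smooth compact orbifold of dimension
$3g-3+n$, and there are a forgetful map
$\oY_{n+1} \rightarrow \oY_n$ and a map
$$
\rho : \oM_{g,n} \rightarrow \oY_n
$$
that contracts every maximal light tail to its point of attachment.

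Thus $\rho$ is an isomorphism over $\cM_{g,n} \subset \oY_n$, and for
a light divisor~$B_S$ the map $\rho \circ \xi_S$ factors through the
projection to the genus~$g$ factor. Let $\cY_n \subset \oY_n$ be the
open set where $C$ is smooth. Then $\rho^{-1}(\cY_n)$ is the
complement of the heavy divisors.

\begin{lemma} \label{Lem:dimension}
We have $H^k(\cY_n) = 0$ for $k > 4g-4+n$.
\end{lemma}

\paragraph{Proof.}
Harer~\cite{Harer} showed that the cohomology of $\cM_{g,1}$ with
coefficients in any local system of $\Q$-vector spaces vanishes above
degree $4g-3$. (The space retracts onto the complex dual to its ribbon
graph decomposition, and the graphs that occur have between $2g$ and
$6g-3$ edges.) Now $\cY_n$ is a fiber bundle over $\cM_{g,1}$ with
fiber $(C \setminus \{x_1\})^{n-1}$. A punctured surface retracts onto
a graph, so the fiber has no cohomology above degree $n-1$. The Leray
spectral sequence gives the result. \qed

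\subsection{The classes in genus~0}

\begin{lemma} \label{Lem:genus0}
The classes $c_0(a)$ of a factorizing family are determined by its
genus~$0$ numbers.
\end{lemma}

\paragraph{Proof.}
By Keel's theorem~\cite{Keel}, the homology of $\oM_{0,n}$ is spanned
by the closures of its strata. By rule~(ii), the integral of $c_0(a)$
over such a closure is a sum of products of genus~0 numbers. \qed

\section{The induction on the genus}
\label{Sec:proof}

In this section we prove Theorem~\ref{Thm:main}. It rests on the
following estimate, which holds for every~$r$.

\begin{lemma} \label{Lem:degree}
Let $g \geq 1$ and $a_2, \dots, a_n \leq 1$. If the degree~$e$
in~{\rm (\ref{Eq:degree})} is an integer, then $2e < 2g-2+n$.
\end{lemma}

\paragraph{Proof.}
This is clear if $e \leq g-1$. Since $a_1 \leq r-2$, we have
$re \leq (r-2)g + n-1$. So if $e \geq g$, then
$2(e-g) \leq r(e-g) \leq n-1-2g$, that is, $2e \leq n-1$. \qed

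\begin{proposition} \label{Prop:step}
Let $g \geq 1$. If two factorizing families $c$ and~$c'$
satisfy~{\rm (\ref{Eq:threepoint})} and agree in all genera less
than~$g$, then they agree in genus~$g$.
\end{proposition}

\paragraph{Proof.}
Put $\delta(a) = c_g(a) - c'_g(a)$. Define the {\em size} of a list
$a = (a_1, \dots, a_n)$ by
$$
m(a) = \sum_{i=2}^n \max(a_i, 1).
$$
Note that the first label does not count. Suppose that $\delta$ is not
identically zero, and let $m$ be the least size of a list with
$\delta(a) \neq 0$.

\medskip

\noindent
{\bf 1.} {\em If $m(a) = m$, then $\delta(a)$ vanishes on the heavy
divisors, and its pull-back to a light divisor has the form
$\gamma \times 1$.}

On a boundary divisor other than the $B_S$, rules (ii) and~(iii)
involve only genera less than~$g$, so $\delta(a)$ vanishes there.

Consider a divisor $B_S$. Let $s = \sum_{i \in S} a_i$ and let $t$ be
the remainder of~$s$ modulo~$r$. The class $c_0(a_S, r-2-a')$ has
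degree $(s-a')/r$, so only the term $a'=t$ survives in rule~(ii). If
$t = r-1$ there is no such term, and $\xi_S^* \delta(a) = 0$.
Otherwise
\begin{equation} \label{Eq:tail}
\xi_S^* \delta(a) = \delta(a/S) \times c_0(a_S, r-2-t),
\end{equation}
where the list $a/S$ is obtained from~$a$ by replacing the
labels~$a_S$ with the single label~$t$, put in the place of the first
of them.

If $1 \in S$, then $t$ is the first label of $a/S$ and at least one
other label has disappeared. So $m(a/S) < m$ and (\ref{Eq:tail})
vanishes.

If $1 \notin S$, then the labels $a_S$ contribute at least $\max(s,2)$
to the size, while $t$ contributes $\max(t,1)$. So $m(a/S) \leq m$.
For $t<s$ this inequality is strict and (\ref{Eq:tail}) vanishes. For
$t=s$ the genus~0 factor in~(\ref{Eq:tail}) has degree~0, as claimed.

\medskip

\noindent
{\bf 2.} {\em If $m(a) = m$ and $a_2, \dots, a_n \leq 1$, then
$\rho_* \delta(a) = 0$.}

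We may assume that $e$ is an integer. Let $\beta \in H^*(\oY_n)$ have
the complementary real degree $6g-6+2n-2e$. By
Lemma~\ref{Lem:degree} this degree exceeds $4g-4+n$, so by
Lemma~\ref{Lem:dimension} the class $\beta$ restricts to zero
on~$\cY_n$. Therefore $\rho^*\beta$ restricts to zero on the
complement of the heavy divisors. Step~1 and Lemma~\ref{Lem:support}
give
$$
\int_{\oY_n} \rho_*\delta(a) \cdot \beta =
\int_{\oM_{g,n}} \delta(a) \cdot \rho^*\beta = 0,
$$
and the claim follows by Poincar\'e duality.

\medskip

\noindent
{\bf 3.} {\em We have $\rho_* \delta(a) = 0$ for every list of
size~$m$.}

We use descending induction on the length~$n$ of the list, which is at
most $m+1$. By Step~2 we may assume that $a_i \geq 2$ for some
$i \geq 2$. Split this label in two:
$$
b = (a_1, \dots, a_i - 1, \dots, a_n, 1).
$$
The list $b$ has size~$m$ and length $n+1$, so $\rho_*\delta(b) = 0$.

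Let $\iota : \oY_n \rightarrow \oY_{n+1}$ be the map that sets
$x_{n+1} = x_i$. Its image is the divisor
$\Delta = \{x_i = x_{n+1}\}$. Two marked points are identified
by~$\rho$ exactly when they lie on a common light tail. Hence
$$
\rho^*[\Delta] = \sum_S \mu_S \, [B_S], \qquad
\{i, n+1\} \subset S \subset \{2, \dots, n+1\},
$$
with multiplicities $\mu_S > 0$ whose values do not matter. By the
projection formula,
$$
0 = [\Delta] \cdot \rho_*\delta(b) =
\sum_S \mu_S \, (\rho \circ \xi_S)_* \, \xi_S^* \delta(b).
$$
The terms with $|S| \geq 3$ vanish. Indeed,
$\xi_S^*\delta(b) = \gamma \times 1$ by Step~1, while
$\rho \circ \xi_S$ contracts the factor $\oM_{0,|S|+1}$, which has
positive dimension.

In the remaining term $S = \{i, n+1\}$. Here
$\rho \circ \xi_S = \iota \circ \rho$, and (\ref{Eq:tail})
and~(\ref{Eq:threepoint}) give
$$
\xi_S^*\delta(b) = \langle a_i-1, \, 1, \, r-2-a_i \rangle \;
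\delta(a) = \delta(a).
$$
Thus $\iota_* \rho_* \delta(a) = 0$. Since $\iota$ is a section of the
forgetful map, $\iota_*$ is injective, so $\rho_*\delta(a) = 0$.

\medskip

\noindent
{\bf 4.} {\em The contradiction.}

Among the lists of size~$m$ with $\delta(a) \neq 0$ choose a shortest
one. In~(\ref{Eq:tail}) the list $a/S$ is shorter than~$a$ and has
size at most~$m$, so $\delta(a/S) = 0$. Together with Step~1 this
shows that $\delta(a)$ vanishes on all boundary divisors.

Take any $\alpha \in H^*(\oM_{g,n})$. Since $\rho$ is an isomorphism
over $\cM_{g,n}$, the class $\alpha - \rho^*\rho_*\alpha$ restricts to
zero on $\cM_{g,n}$. By Lemma~\ref{Lem:support} and Step~3,
$$
\int_{\oM_{g,n}} \delta(a) \cdot \alpha =
\int_{\oM_{g,n}} \delta(a) \cdot \rho^*\rho_*\alpha =
\int_{\oY_n} \rho_*\delta(a) \cdot \rho_*\alpha = 0.
$$
So $\delta(a) = 0$ by Poincar\'e duality, contrary to the choice
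of~$a$. \qed

\paragraph{Proof of Theorem~\ref{Thm:main}.}
A factorizing family with the same genus~0 numbers as~$c_W$
satisfies~(\ref{Eq:threepoint}). It agrees with $c_W$ in genus~0 by
Lemma~\ref{Lem:genus0}, and then in every genus by
Proposition~\ref{Prop:step}. \qed

\begin{remark}
The proof never uses a list of size greater than~$m$. So for given
$g \geq 1$ and~$m$, the finitely many classes $c_W(a)$ with
$m(a) \leq m$ are the unique solution of a finite system of linear
equations, whose data are Witten's classes of smaller genus. The
unknowns lie in the full cohomology of the moduli spaces, so this is
not a practical way to compute; for that see~\cite{LVX}. Nor does the
argument show that $c_W$ is tautological, which is proved
in~\cite{PPZ1}.
\end{remark}

\section{Integrals over double ramification cycles}
\label{Sec:formula}

In this section we prove Theorem~\ref{Thm:formula}. It is independent
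of Sections~\ref{Sec:Prelim} and~\ref{Sec:proof}. Let $\lambda$ be the
first Chern class of the Hodge bundle on $\oM_{1,n}$. The next lemma
is a part of Hain's formula~\cite{Hain}; we recall the short proof
available in genus~1.

\begin{lemma} \label{Lem:DR}
Modulo the divisors $B_S$, the class of $\oD = \oD(k_1, \dots, k_n)$
equals $\left( \frac12 \sum k_i^2 - 1 \right) \lambda$.
\end{lemma}

\paragraph{Proof.}
It is enough to compare divisor classes on the open set
$U \subset \oM_{1,n}$ of irreducible curves, because its complement
consists of the~$B_S$ and of strata of codimension at least~2. The
dualizing sheaf of a curve in~$U$ is trivial, so $\psi_i = \lambda$
on~$U$.

Let $\pi$ be the projection of the universal curve to~$U$, and let
$L = \cO(\sum k_i x_i)$. Locally $R\pi_* L$ is a map between vector
bundles of equal rank. Its determinant vanishes where $L$ has a
nonzero section on the fiber, that is, where $L$ is trivial on the
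fiber. On a fixed smooth curve the determinant is, up to a unit, the
theta function evaluated at $\sum k_i x_i$, so it vanishes to first
order. On the nodal curve, with smooth locus~$\C^*$, it vanishes only
if $\prod x_i^{k_i} = 1$, hence not identically. Thus
$[\oD] = -c_1(R\pi_*L)$ on~$U$.

We have $c_1(R\pi_*\cO) = \lambda$. Raising the coefficient of~$x_i$
from $k-1$ to~$k$ adds to $R\pi_*L$ a line bundle with first Chern
class $-k\psi_i$. Therefore
$[\oD] = -\lambda + \frac12 \sum k_i(k_i+1) \psi_i$. It remains to use
$\psi_i = \lambda$ and $\sum k_i = 0$. \qed

\paragraph{Proof of Theorem~\ref{Thm:formula}.}
By~(\ref{Eq:degree}), the degree of Witten's class on $\oM_{1,l}$ is
less than the dimension~$l$. By rule~(ii) the integral of $c_W$ over
every $B_S$ is therefore zero. In view of Lemma~\ref{Lem:DR} we only
have to integrate $\lambda \, c_W$. Since $24\lambda$ is the
push-forward of~1 under $\oM_{0,n+2} \rightarrow \oM_{1,n}$,
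rule~(iii) gives
$$
\int_{\oM_{1,n}} \lambda \, c_W(a) =
\frac1{24} \sum_{p+q=r-2} \langle a_1, \dots, a_n, p, q \rangle.
$$

Let $V_j$ be the irreducible representation of ${\rm sl}_2$ of
dimension $j+1$. By~\cite[Theorem~2]{PPZ2}, for labels with
$\sum b_i = (l-2)r-2$ we have
$$
\langle b_1, \dots, b_l \rangle = \frac{(l-3)!}{r^{l-3}} \,
\dim \left( V_{r-2-b_1} \otimes \dots \otimes V_{r-2-b_l}
\right)^{{\rm sl}_2}.
$$
Setting $W = V_{r-2-a_1} \otimes \dots \otimes V_{r-2-a_n}$, we get
$$
\int_{\oM_{1,n}} \lambda \, c_W(a) = \frac{(n-1)!}{24 \, r^{n-1}}
\sum_{p+q=r-2} \dim \, (W \otimes V_q \otimes V_p)^{{\rm sl}_2}.
$$
The highest weight of $W$ is $r-2n$, so each irreducible summand $V_j$
of~$W$ has $j \leq r-2$ and $j \equiv r \bmod 2$. By the
Clebsch--Gordan rule, such a summand contributes~1 if $|p-q| \leq j$
and~0 otherwise. There are $j+1 = \dim V_j$ pairs $(p,q)$ with
$p+q = r-2$ and $|p-q| \leq j$. Hence the sum equals
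$\dim W = \prod (r-1-a_i)$. \qed

\end{document}
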